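\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Hh}{H^{\frac12}}
\newcommand{\tc}{\tilde c}

\title[Instability without monotonicity]{An Averaging Lemma and a Short Proof of Instability for the Shrira Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M\'endez and Ria\~no that the ground state of the $L^2$-critical Shrira equation is orbitally unstable, conditionally on well-posedness in the energy space. The proof uses no monotonicity formula, no commutator estimate and no spatial decay of the solution. The new step is to let the scaling parameter in the virial functional depend on the position. The argument also bounds the time at which the solution leaves the orbit. An independent appendix proves the monotonicity formula of M\'endez and Ria\~no without pseudo-differential calculus.
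\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the \emph{Shrira equation}
\begin{equation}\label{E:Sh}
\partial_t u=\partial_{x_1}\Big(|\nabla_x|u-\frac12u^2\Big),\qquad x=(x_1,x_2)\in\R^2,\quad t\in\R,
\end{equation}
where $|\nabla_x|$ is the Fourier multiplier with symbol $|\xi|$. The equation comes from the study of long waves in shear flows \cite{Sh}. It is a two-dimensional analogue of the Benjamin--Ono equation and belongs to the fractional Zakharov--Kuznetsov family.

Its solitary waves are $Q_c(x_1-ct,x_2)$, $c>0$, where $Q_c(x)=cQ(cx)$ and $Q$ is the positive radial ground state of
\begin{equation}\label{E:Q}
|\nabla_x|Q+Q-\tfrac12Q^2=0.
\end{equation}
We write $Q_c'=\partial_cQ_c$. The flow formally preserves the \emph{mass} and the \emph{energy},
\begin{equation*}
M[u]=\int_{\R^2}u^2\dd x,\qquad
E[u]=\frac12\int_{\R^2}\big||\nabla_x|^{\frac12}u\big|^2\dd x-\frac16\int_{\R^2}u^3\dd x .
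\end{equation*}
All the $Q_c$ have the same mass, so the classical slope criterion \cite{BSS} does not decide their stability.

Let us describe the difficulty in this critical case. In a moving frame, a solution close to $Q$ has the form $Q_{c(t)}+\eta(t)$ and satisfies a conservation law $\partial_t(Q_c+\eta)=\partial_{x_1}N$. The remainder $\eta$, the flux $N$ and the derivative $\dot c$ are all small, say of size $\varepsilon$. The method of Martel and Merle \cite{MM} tests this equation against a primitive of $Q_c'$ in $x_1$. Such a primitive is not in $L^2$. On a time interval of length $T$ it is natural to cut it off at $|x_1|\sim T$, which leads to
\begin{equation}\label{E:oldJ}
\int_{\R^2}\eta(x,t)\,\chi\Big(\frac{x_1}{T}\Big)F(c(t),x)\dd x,
\qquad F(a,x):=\int_0^{x_1}Q_a'(y,x_2)\dd y .
\end{equation}
When the time derivative falls on $c(t)$, the Cauchy--Schwarz inequality bounds the resulting term by $\varepsilon^2T^{\frac12}$, whereas the argument needs $\varepsilon^2$. In \cite{MM,FHR1,FHR2,MR} the primitive is taken from $-\infty$, and its tail is controlled by proving that $\eta$ decays to the right of the soliton. For \eqref{E:Sh}, that decay takes up most of the proof in \cite{MR}.

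We change the test function instead. In \eqref{E:oldJ} we replace $c(t)$ by a function $\tc(x_1,t)$, which is roughly the speed read off from a weighted integral of the solution over the strip of half-width $|x_1|$. By the conservation law, this integral changes only through the flux across the edges of the strip. Hence $\partial_t\tc$ is $O(\varepsilon)$ in $L^2(\mathrm{d}x_1)$, and the factor $T^{\frac12}$ disappears. This gives the following lemma, in which the form of $N$ plays no role.

\begin{lem}[Averaging]\label{L:av}
There exist $\kappa\in(0,\frac12)$ and $C>0$ with the following property. Let $T\geq1$ and $0\leq\varepsilon\leq1$. Suppose that
\[
c\in C^1([0,T];[1-\kappa,1+\kappa]),\qquad \eta\in C([0,T];L^2(\R^2)),\qquad N\in C([0,T];H^{-1}(\R^2))
\]
satisfy $\partial_t(Q_c+\eta)=\partial_{x_1}N$ in the sense of distributions, and that
\[
\|\eta(t)\|_{L^2}+\|N(t)\|_{H^{-1}}+|\dot c(t)|\leq\varepsilon\qquad\text{for all }t\in[0,T].
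\]
Then
\begin{equation}\label{E:av}
\bigg|\frac1T\int_0^T\big(N(t),Q'_{c(t)}\big)\dd t\bigg|\leq C\Big(\varepsilon^2+\frac1T\Big).
\end{equation}
\end{lem}

\subsection{Application to instability for the Shrira equation}
For $\omega>0$, the \emph{tube} of radius $\omega$ around $Q$ is
\[
U_\omega=\Big\{u\in\Hh(\R^2):\ \inf_{y\in\R^2}\|u-Q(\cdot-y)\|_{\Hh}\leq\omega\Big\}.
\]
Local well-posedness of \eqref{E:Sh} is known in $H^s(\R^2)$ for $s>\frac32$ \cite{Sc}. In the energy space it is taken as a hypothesis in \cite[Assumption 1.4]{MR}. We need the following part of that hypothesis.

\begin{assumption}\label{A}
Each $u_0\in\Hh(\R^2)$ generates a unique local solution of \eqref{E:Sh}. This solution is continuous in time with values in $\Hh(\R^2)$, and it conserves $M$ and $E$.
\end{assumption}

Uniqueness may hold in an auxiliary class. We read the assumption as it is used in \cite[Section 4.5]{MR}: data that are even in $x_2$ give solutions that are even in $x_2$, and a solution continues to exist as long as it stays in the tube. Approximation by smooth solutions, which is also assumed in \cite{MR}, is not needed here.

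Let $\psi_0$ be the positive radial eigenfunction for the negative eigenvalue of $L=|\nabla_x|+1-Q$ (see Theorem \ref{T:known}). The following result is \cite[Theorem 1.5]{MR}, with a bound on the exit time added.

\begin{thm}[Conditional instability of $Q$ in $\Hh$]\label{T:main}
Under Assumption \ref{A}, there exist $\omega_0,C>0$ such that the following holds. For every $\delta>0$ there is $u_0\in\Hh(\R^2)$ with
\[
0<\|u_0-Q\|_{\Hh}\leq\delta,\qquad u_0-Q\perp\{\partial_{x_1}Q,\partial_{x_2}Q,\psi_0\},
\]
whose solution satisfies $u(t_0)\notin U_{\omega_0}$ at some time $0<t_0\leq C\|u_0-Q\|_{\Hh}^{-1}$.
\end{thm}

The only earlier proof that we know is that of M\'endez and Ria\~no \cite{MR}. It adapts the arguments of Martel and Merle \cite{MM} for the critical generalized KdV equation and of Farah, Holmer and Roudenko \cite{FHR2} for the cubic Zakharov--Kuznetsov equation. Besides modulation and coercivity, it uses a weighted inequality obtained by pseudo-differential calculus, two successive almost monotonicity lemmas, a weighted decay estimate, and a virial computation involving a further commutator estimate. Lemma \ref{L:av} replaces all of these.

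Several ingredients below are not new. The functional \eqref{E:oldJ}, its truncation, the modulation, the energy estimate and the choice of data come from \cite{BSS,MM,FHR1,FHR2,MR}. Dodson and Gavrus \cite[Theorem 7.1]{DG} already use the virial identity of \cite{MM} as a bound on a time average. For the one-dimensional generalized BBM equation, instability at the critical speeds is proved in \cite{JW,Ni}; the truncated odd primitive, and the parity cancellation that it gives, appear in \cite{Ni}. The new ingredient is the extension $\tc$. It is modelled on the classical device of estimating an integral $\int f\dd g$ over a line by extending $f$ and $g$ to a half-plane with square integrable gradients.

We make three remarks on the result.
\begin{itemize}
\item Theorem \ref{T:main} follows from an a priori inequality, Proposition \ref{P:apriori}, which does not rely on Assumption \ref{A} and requires no decay of the data.
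\item The only results that we quote are the properties of $Q$ and $L$ in Theorem \ref{T:known}. They are also quoted in \cite{MR}.
\item The monotonicity formula \cite[Lemma 1.1]{MR} is not used. Since it has independent interest, we give a short proof of it as well.
\end{itemize}

\subsection{Organization of the document}
Section \ref{S:prelim} fixes the notation and collects the facts about $Q$ and $L$. Lemma \ref{L:av} is proved in Section \ref{S:av}, and Theorem \ref{T:main} in Section \ref{S:inst}. Appendix \ref{S:mon} treats the monotonicity formula.

\section{Notation and preliminaries}\label{S:prelim}

We use the following conventions.
\begin{itemize}
\item $A\lesssim B$ means $A\leq CB$, and $A=O(B)$ means $|A|\lesssim B$. We write $A\sim B$ if $A\lesssim B\lesssim A$. The constants never depend on the solution or on $t$, $T$, $\varepsilon$, $\omega$.
\item $\langle x\rangle=(1+|x|^2)^{\frac12}$, $e_1=(1,0)$ and $I=[\frac12,2]$.
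\item $(\cdot,\cdot)$ is the scalar product of $L^2(\R^2)$, extended to $H^{-s}\times H^s$.
\item $\chi\in C_0^\infty(\R)$ is a fixed even function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
\end{itemize}
We also use the Sobolev embedding $\Hh(\R^2)\subset L^p(\R^2)$ for $2\leq p\leq4$.

\subsection{The ground state and the linearized operator}

\begin{thm}[Properties of $Q$ and $L$]\label{T:known}\leavevmode
\begin{itemize}
\item[(i)] $Q$ is smooth, and $|\partial^\beta Q(x)|\lesssim_\beta\langle x\rangle^{-3-|\beta|}$ for every multi-index $\beta$.
\item[(ii)] $L$ has exactly one negative eigenvalue $-\mu_0$. It is simple, with a positive radial eigenfunction $\psi_0$.
\item[(iii)] If $f\in\Hh(\R^2)$ and $f\perp\{\partial_{x_1}Q,\partial_{x_2}Q,\psi_0\}$, then $(Lf,f)\gtrsim\|f\|_{\Hh}^2$.
\end{itemize}
\end{thm}

These facts are due to Frank, Lenzmann and Silvestre \cite{FLS}, except for the decay of the derivatives, which is due to Ria\~no and Roudenko \cite{RR}. Iterating $\psi_0=(|\nabla_x|+1+\mu_0)^{-1}(Q\psi_0)$ shows that $\psi_0\in H^s$ for all $s$.

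Since $a\partial_aQ_a=(1+x\cdot\nabla)Q_a$, part (i) gives
\begin{equation}\label{E:decay}
|\partial_a^j\partial_x^\beta Q_a(x)|\lesssim_{j,\beta}\langle x\rangle^{-3},\qquad a\in I,\quad x\in\R^2.
\end{equation}
Set $L_a=|\nabla_x|+a-Q_a$. Differentiating $|\nabla_x|Q_a+aQ_a-\frac12Q_a^2=0$ and $M[Q_a]=M[Q]$ in $a$, we get
\begin{equation}\label{E:id}
L_aQ_a'=-Q_a,\qquad (Q_a,Q_a')=0.
\end{equation}
Moreover, $E[Q_a]=aE[Q]$ by scaling, while $\partial_aE[Q_a]=-a(Q_a,Q_a')=0$. Thus $E[Q_a]=0$, and expanding around $Q_a$ yields
\begin{equation}\label{E:exp}
E[Q_a+f]+\frac a2\big(M[Q_a+f]-M[Q]\big)=\frac12(L_af,f)-\frac16\int_{\R^2}f^3\dd x,\qquad f\in\Hh(\R^2).
\end{equation}

\section{Proof of Lemma \ref{L:av}}\label{S:av}

We first fix a way to read the speed from an integral. Since $\int Q_a\dd x=a^{-1}\int Q\dd x$, we have $\int Q_1'\dd x\neq0$. Hence, for $h=\chi(\cdot/R)$ with $R$ large and fixed, the smooth function
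\[
p(a):=\int_{\R^2}Q_a(x)h(x_2)\dd x
\]
satisfies $p'(1)\neq0$. Extending a local inverse of $p$, we find $\kappa\in(0,\frac12)$ and a smooth function $\Gamma:\R\to I$, with $\Gamma'$ compactly supported, such that
\[
\Gamma(p(a))=a\qquad\text{for }|a-1|\leq\kappa .
\]
Now let $c,\eta,N$ be as in Lemma \ref{L:av}. The equation shows that $\eta\in C^1([0,T];H^{-2})$ and
\begin{equation}\label{E:eta}
\partial_t\eta=\partial_{x_1}N-\dot c\,Q_c'.
\end{equation}

\begin{prop}[Extension of the speed]\label{P:ext}
There is a function $\tc:\R\times[0,T]\to I$, even in its first variable $r$, such that $\partial_r^j\tc$ is of class $C^1$ for every $j\geq0$ and, for all $t\in[0,T]$,
\begin{equation}\label{E:ext}
\tc(0,t)=c(t),\qquad \|\partial_t\tc(\cdot,t)\|_{L^2(\R)}+\|\partial_r\tc(\cdot,t)\|_{H^1(\R)}\lesssim\varepsilon .
\end{equation}
\end{prop}

\begin{proof}
Fix $\theta\in C^\infty(\R)$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. Define
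\[
K_r(x)=h(x_2)\,\theta\big(\langle r\rangle-\langle x_1\rangle\big),\qquad
q(r,t)=p(c(t))+(\eta(t),K_r),\qquad \tc=\Gamma(q).
\]
The functions $K_r\in C_0^\infty(\R^2)$ depend smoothly and evenly on $r$, and $K_0=0$. This gives the regularity and the parity of $\tc$, as well as $\tc(0,t)=c(t)$.

Let $k_r$ be any of $\partial_{x_1}K_r$, $\partial_rK_r$, $\partial_r^2K_r$. Then $k_r$ and $\nabla_xk_r$ are uniformly bounded and supported in
\[
S_r=\big\{x:\ |r|-2\leq|x_1|\leq|r|,\ |x_2|\leq2R\big\}.
\]
These sets have bounded area, and each $x$ belongs to $S_r$ for a set of $r$ of measure at most $4$. Write $f\in H^{-1}$ as $f_0+\partial_{x_1}f_1+\partial_{x_2}f_2$ with $\|f_j\|_{L^2}\lesssim\|f\|_{H^{-1}}$. The Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{E:strip}
\int_\R|(f,k_r)|^2\dd r\lesssim\sum_{j=0}^2\int_\R\int_{S_r}f_j^2\dd x\dd r\lesssim\|f\|_{H^{-1}}^2 .
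\end{equation}
Taking $f=\eta$, we obtain $\|\partial_rq\|_{H^1(\R)}\lesssim\varepsilon$, and hence also $\|\partial_rq\|_{L^\infty(\R)}\lesssim\varepsilon$. Next, by \eqref{E:eta},
\[
\partial_tq=-(N,\partial_{x_1}K_r)+\dot c\int_{\R^2}Q_c'(x)\big(h(x_2)-K_r(x)\big)\dd x .
\]
The first term is $O(\varepsilon)$ in $L^2(\R)$ by \eqref{E:strip}. In the second, the integrand vanishes unless $|x_1|\geq|r|-2$ and $|x_2|\leq 2R$, so this term is $O(\varepsilon\langle r\rangle^{-2})$ by \eqref{E:decay}. Therefore $\|\partial_tq\|_{L^2(\R)}\lesssim\varepsilon$. Since $\Gamma'$ and $\Gamma''$ are bounded and $\varepsilon\leq1$, the chain rule gives \eqref{E:ext}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:av}]
The function $F(a,x)$ in \eqref{E:oldJ} is odd in $x_1$. By \eqref{E:decay}, $F$ and each of its derivatives in $(a,x)$ are $O(\langle x_2\rangle^{-2})$ on $I\times\R^2$. With $\chi_T=\chi(x_1/T)$ and $\tc=\tc(x_1,t)$, set
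\[
\Phi(x,t)=\chi_T\,F(\tc,x),\qquad J(t)=(\eta(t),\Phi(t)).
\]
Then $\Phi\in C^1([0,T];H^2)$, and $\Phi$ is odd in $x_1$ because $\chi_T$ and $\tc$ are even. From the bounds on $F$ and \eqref{E:ext},
\begin{equation}\label{E:Phi1}
\|\Phi\|_{L^2}\lesssim T^{\frac12},\qquad \|\partial_t\Phi\|_{L^2}\lesssim\|\partial_t\tc\|_{L^2(\R)}\lesssim\varepsilon .
\end{equation}
For the derivative in $x_1$, we write
\[
\partial_{x_1}\Phi-Q_c'=\chi_T\,(Q'_{\tc}-Q'_c)+\chi_T\,\partial_r\tc\;(\partial_aF)(\tc,x)+(\partial_{x_1}\chi_T)F(\tc,x)+(\chi_T-1)Q_c' .
\]
By \eqref{E:ext}, $|\partial_r\tc|\lesssim\varepsilon$ and $|\tc-c|\lesssim\varepsilon|x_1|$. Using \eqref{E:decay}, we see that the four terms, together with their gradients, are bounded pointwise by constant multiples of
\[
\varepsilon\langle x\rangle^{-2},\qquad
\big(|\partial_r\tc|+|\partial_r^2\tc|\big)\langle x_2\rangle^{-2},\qquad
T^{-1}\mathbf 1_{\{|x_1|\leq2T\}}\langle x_2\rangle^{-2},\qquad
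T^{-1}\langle x\rangle^{-2},
\]
respectively. Taking $L^2(\R^2)$ norms, we conclude that
\begin{equation}\label{E:Phi2}
\|\partial_{x_1}\Phi-Q_c'\|_{H^1}\lesssim\varepsilon+T^{-\frac12}.
\end{equation}
Since $Q_c'$ is even in $x_1$, we have $(Q_c',\Phi)=0$. Thus \eqref{E:eta}, \eqref{E:Phi1} and \eqref{E:Phi2} give
\[
\frac{\mathrm{d}J}{\mathrm{d}t}=-(N,\partial_{x_1}\Phi)+(\eta,\partial_t\Phi)=-(N,Q_c')+O\big(\varepsilon^2+\varepsilon T^{-\frac12}\big),
\qquad |J|\lesssim\varepsilon T^{\frac12}.
\]
Integrating over $[0,T]$ and dividing by $T$, we bound the left-hand side of \eqref{E:av} by a multiple of $\varepsilon^2+\varepsilon T^{-\frac12}\lesssim\varepsilon^2+T^{-1}$.
\end{proof}

\section{Instability results}\label{S:inst}

The remaining steps are standard, and we include their proofs. Let $\omega>0$ be small. We consider a distributional solution $u\in C([0,T];\Hh(\R^2))$ of \eqref{E:Sh} such that
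\begin{equation}\label{E:H}
u\text{ is even in }x_2,\qquad u\text{ conserves }M\text{ and }E,\qquad u(t)\in U_\omega\ \text{ for all }t\in[0,T].
\end{equation}
By the equation, $u\in C^1([0,T];H^{-2})$. We put
\[
u_0=u(0),\qquad m=M[u_0]-M[Q],\qquad d=\|u_0-Q\|_{\Hh}.
\]

\subsection{Modulation theory and parameter estimates}

\begin{lem}[Modulation]\label{L:mod}
There are $c,z\in C^1([0,T])$ such that $v(t)=u(\cdot+z(t)e_1,t)$ and $\eta=v-Q_c$ satisfy
\begin{equation}\label{E:mod}
\eta\perp\{\partial_{x_1}Q,\partial_{x_2}Q,\psi_0\},\qquad \|\eta\|_{\Hh}+|c-1|\lesssim\omega .
\end{equation}
\end{lem}

\begin{proof}
Call $y\in\R^2$ a \emph{center} at time $t$ if $\|u(t)-Q(\cdot-y)\|_{\Hh}<2\omega$. Since $\|Q(\cdot-y)-Q\|_{\Hh}\sim\min(|y|,1)$, any two centers at time $t$ differ by $O(\omega)$. If $y$ is a center, then so is $(y_1,-y_2)$, and therefore $y_2=O(\omega)$. It follows that the $C^1$ function
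\[
Z(z,t)=\big(u(t),\partial_{x_1}Q(\cdot-ze_1)\big)
\]
satisfies $Z(y_1,t)=O(\omega)$ and $\partial_zZ(z,t)=\|\partial_{x_1}Q\|_{L^2}^2+O(\omega+|z-y_1|)$. So $Z(\cdot,t)$ has exactly one zero $z(t)$ within a small fixed distance of $y_1$, and $z(t)-y_1=O(\omega)$. This zero does not depend on the choice of the center. A center remains a center at nearby times, so the implicit function theorem gives $z\in C^1$. We now have $(v,\partial_{x_1}Q)=0$ and $\|v-Q\|_{\Hh}\lesssim\omega$.

By \eqref{E:id}, $(Q_1',\psi_0)=\mu_0^{-1}(Q,\psi_0)>0$. Hence the equation $(Q_c,\psi_0)=(v(t),\psi_0)$ defines a $C^1$ function $c(t)=1+O(\omega)$. The remaining relations $(Q_c,\partial_{x_1}Q)=0$ and $(\eta,\partial_{x_2}Q)=0$ hold by parity.
\end{proof}

By \eqref{E:Sh} and the equation for $Q_c$, we have
\begin{equation}\label{E:N}
\partial_tv=\partial_{x_1}N,\qquad N:=|\nabla_x|v-\frac12v^2+\dot z\,v=L_c\eta-\frac12\eta^2+(\dot z-c)v .
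\end{equation}
Note that $N\in C([0,T];H^{-1})$.

\begin{lem}[Modulation parameters]\label{L:par}
For all $t\in[0,T]$, we have $|\dot z-c|+\|N\|_{H^{-1}}+|\dot c|\lesssim\|\eta\|_{\Hh}$.
\end{lem}

\begin{proof}
The Sobolev embedding gives $\|L_c\eta-\frac12\eta^2\|_{H^{-1}}\lesssim\|\eta\|_{\Hh}$. Differentiating $(v,\partial_{x_1}Q)=0$, we get $(N,\partial_{x_1}^2Q)=0$. Since $(v,\partial_{x_1}^2Q)=-\|\partial_{x_1}Q\|_{L^2}^2+O(\omega)$, formula \eqref{E:N} gives the bound on $\dot z-c$, and then the bound on $N$. Finally, differentiating $(Q_c,\psi_0)=(v,\psi_0)$ gives $\dot c\,(Q_c',\psi_0)=-(N,\partial_{x_1}\psi_0)$, where $(Q_c',\psi_0)\gtrsim1$.
\end{proof}

\subsection{Control by the conserved quantities}

\begin{lem}\label{L:cons}
For all $t\in[0,T]$,
\begin{equation}\label{E:cons}
(N,Q_c')=-\frac m2+O\big(\|\eta\|_{\Hh}^2\big)\qquad\text{and}\qquad\|\eta\|_{\Hh}^2\lesssim d^2+\omega|m| .
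\end{equation}
\end{lem}

\begin{proof}
By \eqref{E:N} and \eqref{E:id},
\[
(N,Q_c')=-(\eta,Q_c)-\frac12(\eta^2,Q_c')+(\dot z-c)(\eta,Q_c').
\]
Conservation of mass reads $m=2(\eta,Q_c)+\|\eta\|_{L^2}^2$. Together with Lemma \ref{L:par}, this proves the first claim.

For the second, we apply \eqref{E:exp} with $(a,f)=(c,\eta)$ and with $(a,f)=(1,u_0-Q)$. Since $M$ and $E$ are conserved and $d\lesssim1$,
\[
\frac12(L_c\eta,\eta)-\frac16\int_{\R^2}\eta^3\dd x=\Big(E[u_0]+\frac m2\Big)+\frac{c-1}{2}\,m=O\big(d^2+\omega|m|\big).
\]
By \eqref{E:mod}, the left-hand side equals $\frac12(L\eta,\eta)+O(\omega\|\eta\|_{\Hh}^2)$. For small $\omega$, Theorem \ref{T:known}(iii) bounds this from below by a positive multiple of $\|\eta\|_{\Hh}^2$.
\end{proof}

\subsection{Proof of instability}

\begin{prop}\label{P:apriori}
There exist $\omega_0,C_0>0$ such that, if $T\geq1$ and a solution $u\in C([0,T];\Hh(\R^2))$ of \eqref{E:Sh} satisfies \eqref{E:H} with $\omega=\omega_0$, then
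\begin{equation}\label{E:apriori}
\big|M[u_0]-M[Q]\big|\leq C_0\Big(\|u_0-Q\|_{\Hh}^2+\frac1T\Big).
\end{equation}
\end{prop}

\begin{proof}
If $\omega$ is small, then \eqref{E:mod}, \eqref{E:N} and Lemma \ref{L:par} allow us to apply Lemma \ref{L:av}, with $\varepsilon$ a fixed multiple of $\sup_{[0,T]}\|\eta\|_{\Hh}$. We average the first relation of \eqref{E:cons} over $[0,T]$ and then use the second:
\[
|m|\lesssim\sup_{[0,T]}\|\eta\|_{\Hh}^2+\frac1T\lesssim d^2+\omega|m|+\frac1T .
\]
The constants do not depend on $\omega$. For $\omega=\omega_0$ small enough, the term $\omega|m|$ is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $\tau>0$, let
\[
Q_\perp=Q-\frac{(Q,\psi_0)}{\|\psi_0\|_{L^2}^2}\,\psi_0,\qquad u_0=Q+\tau Q_\perp .
\]
The function $Q_\perp$ is orthogonal to $\psi_0$, and it is orthogonal to $\partial_{x_1}Q$ and $\partial_{x_2}Q$ because it is radial. It is not zero, because $LQ=-\frac12Q^2$ is not a multiple of $Q$. Thus $b:=(Q,Q_\perp)=\|Q_\perp\|_{L^2}^2>0$, and
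\[
m\geq2b\tau,\qquad d=\tau\|Q_\perp\|_{\Hh}.
\]
Choose $\tau$ so small that $d\leq\min(\delta,\omega_0)$, $C_0d^2\leq b\tau$ and $T:=2C_0/(b\tau)\geq1$. Suppose that the solution does not leave $U_{\omega_0}$ by time $T$. By Assumption \ref{A}, it then exists on $[0,T]$ and satisfies \eqref{E:H}. Now \eqref{E:apriori} gives $2b\tau\leq\frac32b\tau$, which is false. Hence $u(t_0)\notin U_{\omega_0}$ for some $0<t_0\leq T$, and $T\lesssim d^{-1}$.
\end{proof}

\appendix

\section{The monotonicity formula}\label{S:mon}

This appendix is independent of the rest of the paper. We work in $\R^n$, $n\geq1$, and constants may depend on $n,\alpha,\gamma,\sigma$.

\begin{lem}\label{L:mon}
Let $\alpha\in[1,2)$, $\gamma\in(\frac12,\frac{\alpha+1}2]$ and $s_0\in\R$. Let $\sigma=(\sigma_1,\sigma')\in\R\times\R^{n-1}$ satisfy $2\sqrt{1+\alpha}\,\sigma_1>\alpha|\sigma'|$. Put
\[
g(s)=\langle s\rangle^{-\gamma},\qquad \phi(x)=g(\sigma\cdot x+s_0),\qquad \varphi(x)=\int_{-\infty}^{\sigma\cdot x+s_0}g(s)^2\dd s .
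\]
There are $c_1,c_2>0$, independent of $s_0$, such that every real $u\in\mathcal S(\R^n)$ satisfies
\[
\int_{\R^n}u\,\varphi\,\partial_{x_1}|\nabla_x|^\alpha u\dd x\leq-c_1\big\||\nabla_x|^{\frac\alpha2}(u\phi)\big\|_{L^2}^2+c_2\|u\phi\|_{L^2}^2 .
\]
One may take $c_1=\frac{1+\alpha}2\sigma_1$ if $n=1$, and $c_1=\frac12\sigma_1$ if $n\geq2$ and $\sigma'=0$.
\end{lem}

Since $\alpha<2$, our condition on $\sigma$ follows from the condition $\sigma_1>\big(\frac{\alpha}{2(1+\alpha)}\big)^{\frac12}|\sigma'|$ of \cite[Lemma 1.1]{MR}. The splitting of the kernel below, and its bounds away from the diagonal, are those used for low frequencies in \cite{KMR,MR}. We observe that the remainder vanishes to third order on the diagonal, so the same splitting handles all frequencies. A similar cancellation is used for $n=\alpha=1$ in \cite[Lemma 3]{KM}.

\begin{proof}
After a translation we may take $s_0=0$. For $\nu>0$, let $\Omega_\nu$ be the convolution kernel of $\partial_{x_1}|\nabla_x|^\alpha e^{\nu\Delta}$. It is real, odd and bounded. The derivatives of order $k$ of its symbol are $O(|\xi|^{\alpha+1-k})$, uniformly in $\nu$. A dyadic decomposition in $\xi$ therefore gives
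\[
|\Omega_\nu(x)|\lesssim\sum_{j\in\mathbb Z}2^{j(n+\alpha+1)}\langle2^jx\rangle^{-n-4}\lesssim|x|^{-n-\alpha-1},
\]
uniformly in $\nu$. Set $w=u\phi$ and
\[
\rho(s,s')=\int_{s'}^{s}\Big(\frac{g(r)^2}{g(s)g(s')}-1\Big)\dd r .
\]
Since $\Omega_\nu$ is odd,
\begin{equation}\label{E:split}
\begin{aligned}
\int u\varphi\,(\Omega_\nu*u)\dd x
&=\frac12\iint\Omega_\nu(x-y)\big(\varphi(x)-\varphi(y)\big)u(x)u(y)\dd x\dd y\\
&=\frac12\iint\Omega_\nu(x-y)\big[\sigma\cdot(x-y)+\rho(\sigma\cdot x,\sigma\cdot y)\big]w(x)w(y)\dd x\dd y .
\end{aligned}
\end{equation}
Convolution with $(\sigma\cdot x)\Omega_\nu(x)$ has symbol $-\sigma\cdot\nabla_\xi\big(\xi_1|\xi|^\alpha e^{-\nu|\xi|^2}\big)$. This is $O(|\xi|^\alpha)$ uniformly in $\nu$, and as $\nu\to0$ it tends to $-|\xi|^{\alpha-2}B(\xi)$, where
\[
B(\xi)=(1+\alpha)\sigma_1\xi_1^2+\alpha\,\xi_1\,\sigma'\cdot\xi'+\sigma_1|\xi'|^2 .
\]
The condition on $\sigma$ makes $B$ positive definite. Let $2c_1$ be its least eigenvalue; this gives the stated values of $c_1$. By Plancherel's theorem, the contribution of $\sigma\cdot(x-y)$ to \eqref{E:split} has a limit that is at most $-c_1\||\nabla_x|^{\frac\alpha2}w\|_{L^2}^2$.

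It remains to bound the contribution of $\rho$ by $c_2\|w\|_{L^2}^2$, uniformly in $\nu$. Since $|\rho|$ is symmetric, we can use Schur's test. After integrating in the directions orthogonal to $\sigma$, it suffices to show that
\begin{equation}\label{E:schur}
\sup_{s\in\R}\int_\R\frac{|\rho(s,s')|}{|s-s'|^{2+\alpha}}\dd s'<\infty .
\end{equation}
Let $\ell=|s-s'|$, and let $r$ lie between $s$ and $s'$.
\begin{itemize}
\item Suppose $\ell\leq1$. The first two derivatives of $\log g$ are bounded, so the integrand of $\rho$ equals $(\log g)'(s)(2r-s-s')+O(\ell^2)$. The linear term has integral zero, and hence $|\rho|\lesssim\ell^3$.
\item Suppose $1<\ell\leq\langle s\rangle/2$. Then $g(r)\sim g(s)\sim g(s')$, and hence $|\rho|\lesssim\ell$.
\item Suppose $\ell>\max(1,\langle s\rangle/2)$. Then $\langle s'\rangle\leq3\ell$. As $g\in L^2(\R)$, we get $|\rho|\lesssim\ell+\langle s\rangle^\gamma\ell^\gamma$.
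\end{itemize}
The integral in \eqref{E:schur} is therefore at most a multiple of
\[
\int_0^1\ell^{1-\alpha}\dd\ell+\int_1^\infty\ell^{-1-\alpha}\dd\ell+\langle s\rangle^\gamma\int_{\langle s\rangle/2}^\infty\ell^{\gamma-2-\alpha}\dd\ell\lesssim1+\langle s\rangle^{2\gamma-1-\alpha}\lesssim1 .
\]
Letting $\nu\to0$ in \eqref{E:split} finishes the proof.
\end{proof}

\end{document}
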